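\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\foot}{\mathrm{foot}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Ask}{\textsc{Ask}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\touring}{\textsc{Polygon Touring}}

\title{Touring a Sequence of Convex Polygons in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
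We are given $k$ convex polygons with $n$ vertices in total, and we seek a shortest Euclidean path that visits them in a prescribed order. For disjoint polygons, Dror, Efrat, Lubiw and Mitchell (STOC 2003) solved this problem in $O(nk\log(n/k))$ time, and Tan and Jiang (TAMC 2017) lowered the bound to $O(nk)$. Both bounds are quadratic already for line segments. Casel et al.\ (ICALP 2026) asked whether truly subquadratic time is possible, at least for polygons of constant size.

We give an exact, deterministic algorithm that takes $O(n\log^4 n)$ time and $O(n)$ space on the real RAM. The polygons may have any size, only consecutive polygons need to be disjoint, and each end of the path may be fixed or free. The algorithm builds no shortest path map. It traps every link of the optimal path between two rays, and maintains all these rays in a kinetic tournament over the unfolded polygons.
\end{abstract}

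\section{Introduction}

A shortest path through a prescribed sequence of mirrors can be found by unfolding. The task becomes harder when the path is free to choose, at each object, whether to bounce off it or to pass through it, because the right unfolding is then one of exponentially many.

This is the situation in \touring. The input is a sequence of polygons $P_1,\dots,P_k\subset\mathbb R^2$ with $n$ vertices in total. A \emph{tour} is a sequence of points $p_i\in P_i$, and we want to minimize its Euclidean length $\sum_{i=1}^{k-1}\|p_{i+1}-p_i\|$. Fixed endpoints are modelled by letting $P_1$ and $P_k$ be points. The problem and its variants underlie algorithms for safari, zookeeper and watchman routes~\cite{DELM03}, and it is an offline form of convex body chasing.

Dror, Efrat, Lubiw and Mitchell~\cite{DELM03} introduced \emph{last-step shortest path maps} and used them to tour disjoint convex polygons in $O(nk\log(n/k))$ time, and intersecting ones in $O(nk^2\log n)$ time. Tan and Jiang~\cite{TJ17} removed the logarithmic factors. Without convexity the problem is NP-hard~\cite{DELM03}, even for disjoint polygons~\cite{AMZ14}. An $O(n\log n)$ bound is known for the related zookeeper problem~\cite{Bes03}, in which the route may not enter the polygons. For approximate solutions one can use conic programming~\cite{PM05} or discretization~\cite{QQC23}; see also~\cite{DLY21} for fast interior point methods on programs of small treewidth. The running times of these methods depend on the accuracy. To our knowledge, no exact algorithm has improved on $O(nk)$.

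Recently, Casel, Kisfaludi-Bak, Kleist, Lamme, Oh and Wang~\cite{CKKLOW26} broke the quadratic barrier for orthogonal polygons under the Manhattan metric. They assume that the sequence is \emph{step-disjoint}, meaning that $P_i\cap P_{i+1}=\emptyset$ for all $i$. Their work was motivated by the Euclidean problem, on which they left the following open.

\begin{question}\label{q:main}
Can disjoint convex polygons of constant size be toured in $O(n^{2-\eps})$ time for some $\eps>0$? Or does touring convex polygons admit a super-linear conditional lower bound?
\end{question}

\subsection{Our contribution}

We determine the complexity of the disjoint case up to logarithmic factors; see Table~\ref{tab:overview}.

\begin{theorem}[Main theorem]\label{thm:main}
A shortest tour of a step-disjoint sequence of $k$ convex polygons with $n$ vertices in total can be computed deterministically in $O(n\log n+n\log^4k)$ time and $O(n)$ space.
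\end{theorem}

\begin{table}[ht]
\centering
\caption{Exact algorithms for touring convex polygons under $L_2$.}\label{tab:overview}
\begin{tabular}{lcc}
\toprule
input & time & reference\\\midrule
disjoint & $O(nk\log(n/k))$ & \cite{DELM03}\\
disjoint & $O(nk)$ & \cite{TJ17}\\
step-disjoint & $O(n\log n+n\log^4 k)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

Like the earlier algorithms, ours runs on the real RAM. It assumes nothing about general position, spread or bit length. Theorem~\ref{thm:main} answers the first half of Question~\ref{q:main} positively, and it excludes any $n^{1+\eps}$ lower bound for disjoint polygons in this model.

We outline the proof. The shortest tours of $P_1,\dots,P_i$ to all possible targets leave $P_i$ along a family of non-crossing rays. To describe this family, the algorithm of~\cite{DELM03} traces every vertex of $P_i$ back through up to $i$ polygons. We never describe the family. Instead we pick single rays of it, called \emph{probes}, and ask whether the optimal tour passes to their left or to their right. A probe that hits the next polygon has up to two \emph{children}, one passing through and one bouncing off, and the answers for the children determine the answer for the probe.

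This recursion branches. To control it, we remember between any two consecutive polygons the tightest probe on each side of the optimal tour. These \emph{brackets} only move inwards. Hence their \emph{types}, which essentially record the edge that is hit next, change only $O(n)$ times in total. We show that a probe with the same type as a bracket simply follows that bracket. So the recursion does something new only when a type changes.

It remains to skip the long stretches where nothing new happens. Having the same type means that certain points stay on one side of a line. After unfolding, all these conditions concern a single line, so only the closest point matters. The points need not be ordered along the line, and the unfolding keeps changing. However, the direction of each bracket turns monotonically, and so we can maintain the closest point in a kinetic tournament.

The ray families of Lemma~\ref{lem:rays} and the distinction between passing and bouncing are due to Dror et al.~\cite{DELM03}; we give short proofs in the form we need. Keeping two brackets is in the spirit of the funnel algorithm~\cite{LP84}. Kinetic tournaments are due to Basch, Guibas and Hershberger~\cite{BGH99}, and evaluating them lazily on a segment tree is known in programming contests as the kinetic segment tree. We treat degeneracies by a symbolic perturbation, as in~\cite{EM90}.

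Our algorithm computes one tour. Unlike the maps of~\cite{DELM03}, it does not support queries with other targets. It also relies on a line separating each pair of consecutive polygons, which leaves the next question open.

\begin{question}
Can intersecting convex polygons be toured in near-linear time?
\end{question}

\paragraph*{Organization}
Section~\ref{sec:prelim} defines rays, probes and types. Section~\ref{sec:zones} shows how brackets propagate from one polygon to the next. Section~\ref{sec:ds} presents the data structure that tests probes, and Section~\ref{sec:tour} uses it to prove Theorem~\ref{thm:main}.

\section{Fundamental concepts}\label{sec:prelim}

Fix a step-disjoint sequence of closed convex polygons $P_1,\dots,P_k$ with $k\geq2$, and let $n(P)$ be the number of vertices of $P$. Edges are directed clockwise. A segment is a polygon with two opposite edges, and a point is a polygon without edges. ``Left of a ray'' means strictly left of its directed supporting line.

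For $1\leq i<k$, choose a line $L_i$ that strictly separates $P_i$ from $P_{i+1}$. Linear programming in fixed dimension~\cite{Meg84} finds all these lines in $O(n)$ time. Let $H_i$ be the closed half-plane bounded by $L_i$ that contains $P_{i+1}$. We order $L_i$ from right to left, as seen when facing into $H_i$. Fix a square that contains all polygons in its interior, and let the \emph{window} $W_i=[a_i,b_i]$ be its intersection with $L_i$. We refer to $W_i$ as \emph{level $i$}.

\subsection{Rays}

Let $d_i(x)$ be the length of a shortest tour of $P_1,\dots,P_i,x$. That is, $d_0=0$ and
\[
d_i(x)=\min_{q\in P_i}\bigl(d_{i-1}(q)+\|x-q\|\bigr).
\]
By induction, every $d_i$ is convex. We call a minimizer $q$ a \emph{contact} of $x$ on $P_i$.

\begin{lemma}\label{lem:rays}
For $1\leq i<k$, the function $d_i$ is continuously differentiable outside $P_i$. For $z\in L_i$, let $R_i(z)$ be the ray from $z$ in direction $\nabla d_i(z)$.
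\begin{enumerate}[(a)]
\item If $q$ is a contact of $z$, then $R_i(z)$ prolongs the segment $qz$, and $q$ is a contact of every point of $R_i(z)$. Along $R_i(z)$, the gradient of $d_i$ is a constant unit vector.
\item Every $x\in H_i$ lies on exactly one of these rays, whose start we denote by $\foot_i(x)$. The point $x$ is left of $R_i(z)$ if and only if $\foot_i(x)>z$.
\item The direction of $R_i(z)$ is continuous in $z$, points into the interior of $H_i$, and turns weakly counterclockwise as $z$ grows.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\notin P_i$ have contact $q$, and put $u=(x-q)/\|x-q\|$. The function $d_{i-1}(q)+\|\cdot-q\|$ bounds $d_i$ from above, agrees with it at $x$, and has gradient $u$ there. So $u$ is the only subgradient of $d_i$ at $x$. As $d_i$ is convex, it is continuously differentiable outside $P_i$. For any $x'$ on the ray from $q$ through $x$ we have
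\[
d_i(x')\geq d_i(x)+u\cdot(x'-x)=d_{i-1}(q)+\|x'-q\|,
\]
so $q$ is a contact of $x'$. This proves (a). It also shows that each $x\in H_i$ lies on the ray that starts where $qx$ crosses $L_i$. It lies on no other ray, since $x$ and $\nabla d_i(x)$ determine the start. The remaining statements hold because the rays are pairwise disjoint and stay in $H_i$.
\end{proof}

For $2\leq i<k$ and $z\in W_i$, define
\[
g_i(z):=\foot_{i-1}(q),\qquad\text{where $q$ is a contact of $z$ on $P_i$.}
\]
This does not depend on $q$. Indeed, two contacts $q,q'$ are collinear with $z$, say with $q'$ closer to $z$. Then $d_{i-1}(q')-d_{i-1}(q)=\|q'-q\|$. By convexity the unit vector $\nabla d_{i-1}(q')$ has the direction of $q'-q$, so $q$ and $q'$ lie on the same ray. The point $g_i(z)$ lies on a segment from $P_{i-1}$ to $P_i$, and hence in the interior of $W_{i-1}$.

Fix a minimizer $p^*$ of $d_{k-1}$ on $P_k$, and define the \emph{optimal crossings}
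\[
z^*_{k-1}:=\foot_{k-1}(p^*),\qquad z^*_{i-1}:=g_i(z^*_i).
\]
Each lies in the interior of its window. Our goal is to find them.

\begin{lemma}\label{lem:tour}
\begin{enumerate}[(a)]
\item The first point $y$ of $P_i$ on $R_{i-1}(g_i(z))$ is a contact of $z$.
\item Let $p_1$ be the point of $P_1$ nearest to $z_1^*$, and let $p_{i+1}$ be the first point of $P_{i+1}$ on $R_i(z_i^*)$. Then $p_1,\dots,p_k$ is a shortest tour.
\end{enumerate}
\end{lemma}

\begin{proof}
Some contact $q$ of $z$ lies on the ray in (a), and $d_{i-1}(q)=d_{i-1}(y)+\|q-y\|$. Now (a) follows from the triangle inequality. Consequently $p_i$ is a contact of $z^*_i$, and hence of $p_{i+1}$. So the tour has length $d_{k-1}(p_k)$. This is at most $d_{k-1}(p^*)$, because $p^*$ does not precede $p_k$ on $R_{k-1}(z^*_{k-1})$.
\end{proof}

If a ray $R_{i-1}(z_0)$ misses $P_i$, then the side on which $P_i$ lies tells us how $z_0$ compares with $z^*_{i-1}$ and with every value of $g_i$. The next lemma treats rays that hit $P_i$.

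\begin{lemma}\label{lem:local}
Suppose that $R_{i-1}(z_0)$ has unit direction $u$ and first meets $P_i$ at a point $y$ in the relative interior of an edge $e$. Let $t$ be the unit direction of $e$, which points to the left of the ray, and let $\bar u$ be the mirror image of $u$ in $e$.
\begin{enumerate}[(a)]
\item Let $i<k$, $z\in W_i$ and $v=(z-y)/\|z-y\|$. Then $g_i(z)-z_0$ has the sign of $(v-u)\cdot t$. It is zero exactly when $v\in\{u,\bar u\}$, and in that case $R_i(z)$ has direction $v$.
\item Let $i=k$ and $u\cdot t\neq0$. Then $z^*_{k-1}-z_0$ has the sign of $-u\cdot t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) let $\varphi(q)=d_{i-1}(q)+\|z-q\|$. In (b) let $\varphi=d_{k-1}$ and $v=0$. In both cases $\varphi$ is convex and $\nabla\varphi(y)=u-v$, and we must locate the minimizers of $\varphi$ on $P_i$.

Suppose $(v-u)\cdot t>0$. Every $q\in P_i$ that is not left of the ray has the form $y+\alpha u-\beta t$ with $\alpha,\beta\geq0$. Therefore
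\[
\varphi(q)-\varphi(y)\geq\alpha(1-u\cdot v)+\beta\,(v-u)\cdot t\geq0 .
\]
On the other hand, $\varphi$ strictly decreases when we move from $y$ along $e$ in direction $t$. So all minimizers are left of the ray, and Lemma~\ref{lem:rays}(b) applies. The case $(v-u)\cdot t<0$ is symmetric.

Finally, in (a) we have $(v-u)\cdot t=0$ exactly when $v\in\{u,\bar u\}$. Then $u-v$ is a nonnegative multiple of the inner normal of $e$, so $y$ is a contact of $z$.
\end{proof}

In the setting of (a), the points of $W_i$ with $v=u$ and $v=\bar u$ are called the \emph{pass child} and the \emph{bounce child} of $z_0$. Either may fail to exist.

\subsection{Probes}

We will shoot rays through vertices on purpose, so we perturb them. For $z\in W_i$, let $z^-$ and $z^+$ be the cuts of $L_i$ immediately below and above $z$. Points and cuts are linearly ordered, with $z^-<z<z^+$. The cuts $a_i^-$ and $b_i^+$ are the \emph{walls} of level $i$, and all the others are \emph{probes}. The probe $z^+$ \emph{represents} the points slightly greater than $z$, and $z^-$ represents those slightly smaller. A probe or wall $\rho$ at level $i$ is \emph{low} if $\rho<z_i^*$ and \emph{high} otherwise. We call this its \emph{label}.

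We store the probe $z^\pm$ as a \emph{signed line}: the directed line of $R_i(z)$ together with the sign. Points on the line count as left of $z^-$ and as right of $z^+$. Thus $x\in H_i$ is left of a probe $\rho$ if and only if $\foot_i(x)>\rho$. Isometries act on signed lines, where a reflection exchanges left with right and flips the sign. The \emph{direction} of a probe is that of its line.

Let $\rho$ be a probe at level $i-1$. If all vertices of $P_i$ lie on one side of $\rho$, then $\rho$ \emph{misses} $P_i$. Otherwise exactly one edge $e$ has its tail to the right of $\rho$ and its head to the left, and $\rho$ \emph{enters} $P_i$ through $e$. For $i<k$, consider then the signed line of $\rho$ and its mirror image in the line of $e$, and follow each forwards from $e$. If it crosses $L_i$ at a cut strictly between the walls, we call it the \emph{pass child} or the \emph{bounce child} of $\rho$, respectively, and $\rho$ is its \emph{parent}. Probes that miss $P_i$, probes at level $k-1$, and walls have no children.

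\begin{lemma}\label{lem:flip}
Let $2\leq i<k$, and let $\rho$ be a probe at level $i-1$.
\begin{enumerate}[(a)]
\item Each child of $\rho$ is a probe at level $i$, and $g_i$ maps the points it represents to points represented by $\rho$. In particular, no probe has two parents.
\item As $z$ increases through $W_i$, the truth value of ``$g_i(z)>\rho$'' changes exactly at the children of $\rho$. It becomes true at the pass child and false at the bounce child.
\item Given the entry edge of $\rho$, if any, and the labels of its children, we can compute the label of $\rho$ in $O(1)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
All is clear if $\rho$ misses $P_i$, so let it enter through $e$. First take a point $z_0$ as in Lemma~\ref{lem:local}. As $z$ grows, $v$ turns counterclockwise. Hence $(v-u)\cdot t$ crosses zero upwards at the pass child of $z_0$ and downwards at its bounce child.

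Now let $z_0$ vary among the points whose rays enter through $e$. Its children move continuously. A larger $z_0$ has its ray further to the left, so the pass child is strictly increasing in $z_0$. Mirroring exchanges left and right, so the bounce child is strictly decreasing. Let $z_0$ tend to $\rho$ through the points that $\rho$ represents. Then its children run through the points represented by the children of $\rho$, which gives (a). For each fixed $z$, the statements $g_i(z)>z_0$ and $g_i(z)>\rho$ eventually agree, which gives (b).

For (c), note that $\rho$ is low if and only if $g_i(z_i^*)>\rho$. If $\rho$ has a child, then (b) and the labels of the children decide this. Otherwise the truth value is the same for all $z\in W_i$, and Lemma~\ref{lem:local}(a) gives it at any $z$ with $v\notin\{u,\bar u\}$.
\end{proof}

The label of a probe at level $k-1$ follows from Lemma~\ref{lem:local}(b) by continuity, unless the probe enters $P_k$ perpendicularly. In that case $\nabla d_{k-1}$ at the entry point $y$ is the inner normal of the entry edge, so $y$ minimizes $d_{k-1}$ on $P_k$. If our algorithm ever meets such a probe, it replaces $P_k$ by $\{y\}$ and starts again. A point has no edges, so there is at most one restart. We ignore this case until the end of Section~\ref{sec:tour}.

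\subsection{Types}

For an edge $e$ of $P_i$ with $i\geq 2$, let $K_e$ consist of the two endpoints of $e$. If $i<k$, add to $K_e$ those among $a_i$, $b_i$ and their mirror images in the line of $e$ that lie in $H_{i-1}$. The \emph{type} of a probe $\rho$ at level $i-1$ is defined as follows.
\begin{itemize}
\item If $\rho$ misses $P_i$, its type is the side of $\rho$ on which $P_i$ lies.
\item If $\rho$ enters through $e$, its type consists of $e$ and the set of points of $K_e$ left of $\rho$. For $i=k$ it also includes the sign of $u\cdot t$, where $u$ and $t$ are the directions of $\rho$ and $e$.
\end{itemize}
Each wall has a type of its own.

\begin{lemma}\label{lem:types}
There are $O(n(P_i))$ types at level $i-1$, and the probes of each type form an interval. Probes of the same type have the same kinds of children.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:rays}(b) and (c). For the second, move $z_0$ over an interval of points whose rays enter through $e$. A pass child can appear or disappear only when the ray contains $a_i$ or $b_i$. A bounce child can do so only when the ray contains the mirror image of one of them. Such a point lies in $H_{i-1}$, and hence in $K_e$.
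\end{proof}

\section{Propagating brackets}\label{sec:zones}

A \emph{zone} at level $i$ is a pair $Z=(\lambda,\mu)$ of probes or walls with $\lambda<z_i^*<\mu$. We call $\lambda$ and $\mu$ its \emph{brackets}, and we identify $Z$ with the set of points between them. A probe $\rho$ is \emph{inside} $Z$ if $\lambda<\rho<\mu$. To \emph{cut} $Z$ by a probe $\rho$ inside it means to replace the bracket that has the same label as $\rho$ by $\rho$. Cutting by any other probe has no effect.

The \emph{inner side} of a low bracket is its left side, and it turns \emph{inwards} when it turns counterclockwise. For a high bracket these words mean right and clockwise. When we compare a probe with a bracket, we use the convention of the bracket for both.

Let $Z$ be a zone at level $i-1$, where $i<k$. Its \emph{successor} $\nxt(Z)$ is the zone at level $i$ obtained by starting from the two walls and cutting by all children of the brackets of $Z$. A bracket of $\nxt(Z)$ that is not a wall is \emph{linked} to its parent. Each link comes with an isometry that maps the parent to the child, namely the identity or a reflection. A bracket of $Z$ may have two links, one, or none.

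\begin{lemma}\label{lem:next}
\begin{enumerate}[(a)]
\item The map $g_i$ sends $\nxt(Z)$ into $Z$. If a probe inside $\nxt(Z)$ has a parent, then the parent is inside $Z$.
\item The isometry of a link maps inner side to inner side, and inward turns to inward turns.
\item If $Z'$ is $Z$ cut by $\rho$, then $\nxt(Z')$ is $\nxt(Z)$ cut by the children of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=(\lambda,\mu)$. By Lemma~\ref{lem:flip}(b), the comparisons of $g_i(z)$ with $\lambda$ and $\mu$ do not change while $z$ ranges over $\nxt(Z)$. Since $g_i(z_i^*)\in Z$, all of $\nxt(Z)$ is mapped into $Z$. A probe inside $\nxt(Z)$ represents points of $\nxt(Z)$, so its parent represents points of $Z$. The parent is not a bracket, since no child of a bracket is inside $\nxt(Z)$. This proves (a).

By (a) and Lemma~\ref{lem:flip}(b), a linked pass child has the label of its parent and a linked bounce child has the opposite label. This gives (b).

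For (c), we may assume that $\rho$ is inside $Z$. Let $\beta$ be the bracket it replaces. By (a), no child of $\beta$ is inside $\nxt(Z')$. So $\nxt(Z')$ is also obtained by cutting with the children of all three of $\lambda$, $\mu$ and $\rho$.
\end{proof}

The next lemma is the structural core of the algorithm. Although the children of a probe may branch, a probe of unchanged type only retraces existing links.

\begin{lemma}\label{lem:shadow}
Let $Z$ be a zone at level $i-1$, and let $\rho$ be a probe inside $Z$ with the same type as a bracket $\beta$ of $Z$. If $i=k$, then $\rho$ and $\beta$ have the same label. If $i<k$, then for each child of $\beta$ call the child of $\rho$ of the same kind its \emph{shadow}. The following hold.
\begin{enumerate}[(a)]
\item The children of $\rho$ inside $\nxt(Z)$ are exactly the shadows of the brackets linked to $\beta$.
\item The probe $\rho$ has the label of $\beta$ if and only if each of these shadows has the label of the bracket it shadows. In that case, when $Z$ is cut by $\rho$, the shadows replace these brackets and all links keep their isometries.
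\end{enumerate}
\end{lemma}

\begin{proof}
If $i=k$ or if $\beta$ misses $P_i$, then the type determines the label and there are no children. So assume otherwise, and let $J\subseteq Z$ be the set of points between $\beta$ and $\rho$. By Lemma~\ref{lem:types} and its proof, the rays of $J$ all enter through the same edge and have the same kinds of children. For each such kind $\kappa$, the children of the points of $J$ sweep out, monotonically and continuously, the interval $J_\kappa$ between the children $\beta_\kappa$ and $\rho_\kappa$. By Lemma~\ref{lem:local}(a),
\[
g_i^{-1}(J)=\textstyle\bigcup_\kappa J_\kappa .
\]

The children of the brackets of $Z$ divide $W_i$ into gaps, one of which is $\nxt(Z)$. The probe $\rho_\kappa$ and all probes strictly between $\beta_\kappa$ and $\rho_\kappa$ have parents inside $Z$. So none of them is a dividing cut. Hence $J_\kappa$ and $\rho_\kappa$ lie in a single gap $G_\kappa$, which has $\beta_\kappa$ as one end. By Lemma~\ref{lem:flip}(b), of the two gaps that end at $\beta_\kappa$, only $G_\kappa$ can be mapped into $Z$. Together with Lemma~\ref{lem:next}(a), this shows that the following are equivalent: $\beta_\kappa$ is a bracket of $\nxt(Z)$; $G_\kappa=\nxt(Z)$; and $\rho_\kappa$ is inside $\nxt(Z)$. This proves (a).

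The labels of $\rho$ and $\beta$ differ if and only if $z^*_{i-1}\in J$, that is, if and only if $z_i^*\in J_\kappa$ for some $\kappa$. The last condition says that $\beta_\kappa$ and $\rho_\kappa$ have different labels, and it forces $G_\kappa=\nxt(Z)$. This gives the first sentence of (b). The second follows from Lemma~\ref{lem:next}(c).
\end{proof}

We recognize an unchanged type by watching a few points. Let $\beta$ be a bracket at level $i-1$ that is not a wall. If $\beta$ misses $P_i$, its \emph{watch points} are the vertices of $P_i$. They lie on its inner side, because $R_{i-1}(z^*_{i-1})$ meets $P_i$. If $\beta$ enters through $e$, its watch points are the points of $K_e$ on its inner side. By Lemma~\ref{lem:rays}(b), a point of $H_{i-1}$ on the outer side of $\beta$ is also on the outer side of every probe inside the zone. This gives the following.

\begin{observation}\label{obs:watch}
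A probe $\rho$ inside the zone has the type of $\beta$ if and only if all watch points of $\beta$ are on the inner side of $\rho$ and, in case $\beta$ enters $P_k$, the sign of $u\cdot t$ is the same for $\rho$ and $\beta$.
\end{observation}

\section{Testing probes}\label{sec:ds}

We now build a data structure that computes labels in polylogarithmic amortized time.

\subsection{Summaries}

Take a balanced binary tree whose leaves are $P_2,\dots,P_k$ in this order. A node $v$ with leaves $P_{i+1},\dots,P_j$ has \emph{entry level} $i$ and \emph{exit level} $j$. Let $n(v)$ be the number of vertices of these polygons, and let $\tp(i)$ be the highest node with entry level $i$. If we repeatedly go from a node with exit level $j<k$ to $\tp(j)$, then we visit $O(\log k)$ nodes, since the depth decreases in every step after the first.

Each node $v$ has an \emph{entry zone} at level $i$. Taking successors yields a zone at each of the levels $i+1,\dots,j$, and the last of these is the \emph{exit zone} of $v$. (If $j=k$, there is no exit zone and no exit bracket.) The \emph{types of $v$} are the types of the brackets at levels $i,\dots,j-1$. A bracket \emph{descends} from an entry bracket $\beta$ if it equals $\beta$ or is joined to $\beta$ by a chain of links. Composing the isometries of these links maps $\beta$ to that bracket. The inverse map \emph{pulls back} points and directions.

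Let $\sigma\in\{\text{low},\text{high}\}$, and suppose that the entry bracket $\beta$ with label $\sigma$ is not a wall. Let $S(v,\sigma)$ be the set of pulled-back watch points of all brackets at levels $i,\dots,j-1$ that descend from $\beta$. By Lemma~\ref{lem:next}(b), this set lies on the inner side of $\beta$.

For a given direction, we rank points by their coordinate along the inner normal. Smaller is better, and a tie goes to the point further forwards, which is the one that is better after a slight inward turn. As the direction turns inwards, the order of two distinct points is reversed once every half turn. The \emph{summary} $(v,\sigma)$ consists of two items.
\begin{itemize}
\item The \emph{leader} is the best point of $S(v,\sigma)$ for the direction of $\beta$. We obtain it as the best of the \emph{contenders}. At a leaf, these are the watch points. At an internal node, they are the pulled-back leaders of those summaries of its two children whose entry brackets descend from $\beta$; there are at most three.
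\item The \emph{deadline} is the first direction, turning inwards from $\beta$, at which the best contender changes or the pulled-back deadline of one of those summaries is reached. At the leaf $P_k$, if $\beta$ enters through $e$, the direction perpendicular to $e$ also counts. If nothing happens within a half turn, the deadline is infinite.
\end{itemize}
The summary \emph{accepts} a probe $\rho$ inside the entry zone if the direction of $\rho$ comes strictly before the deadline and the leader is on the inner side of $\rho$. If $\beta$ is a wall, the summary is empty and accepts nothing.

A node stores its two summaries. For each exit bracket that is not a wall, it also stores the entry bracket from which it descends and the composed isometry. A leaf stores its two types as well. Given the entry zone, these data yield the exit zone in $O(1)$ time, and the data of an internal node can be computed from those of its children in $O(1)$ time. For a leaf $P_i$, binary search on its boundary finds the type, leader and deadline of a bracket in $O(\log n)$ time.

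\begin{lemma}\label{lem:accept}
Suppose that $(v,\sigma)$ accepts $\rho$, and let $\beta$ be the entry bracket with label $\sigma$. For each exit bracket that descends from $\beta$, call the image of $\rho$ under the stored isometry its \emph{shadow}.
\begin{enumerate}[(a)]
\item These shadows are exactly the descendants of $\rho$ inside the exit zone. The label of $\rho$ is $\sigma$ if and only if each shadow has the label of its bracket.
\item If the label of $\rho$ is $\sigma$, then cutting the entry zone by $\rho$ replaces these exit brackets by their shadows. It changes no type, link, leader or deadline in the subtree of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rays}(c), the direction of $\rho$ arises from that of $\beta$ by an inward turn of less than a half turn. This turn reaches no deadline that contributes to $(v,\sigma)$. So, by induction on the subtree, the contributing leaders are still best for the new direction. In particular, all of $S(v,\sigma)$ is on the inner side of $\rho$.

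Now go through the levels of $v$ in order. Consider a bracket that descends from $\beta$, and suppose that the corresponding image of $\rho$ is inside its zone. By Observation~\ref{obs:watch} the image has the type of the bracket, so Lemma~\ref{lem:shadow} carries the claims to the next level. By Lemma~\ref{lem:next}(a), a descendant of $\rho$ that is not inside its zone has no descendants inside later zones.
\end{proof}

\subsection{The algorithm}

We maintain a \emph{front} level $f$, initially $f=1$. The \emph{roots} are $\tp(f)$ and the $O(\log k)$ nodes that follow it as described above. Nodes outside their subtrees are no longer used. An array entry $Z[i]$ holds the entry zone of the nodes with entry level $i$. It is up to date for the entry levels of the roots, and other entries are refreshed when needed. Initially all brackets are walls.

The procedure $\Ask(i,\rho)$ returns the label of a probe $\rho$ at level $i$. If $\rho$ is not inside $Z[i]$, the label is evident. Otherwise it calls $\Test(\tp(i),\rho)$. For a node $v$ with entry level $i$ and exit level $j$, and a probe $\rho$ inside $Z[i]$, the procedure $\Test(v,\rho)$ works as follows.

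\begin{enumerate}
\item If some summary of $v$ accepts $\rho$, pick one. Call $\Ask(j,\cdot)$ on each of its at most two shadows, and deduce the label $\sigma$ of $\rho$ by Lemma~\ref{lem:accept}(a). If the summary $(v,\sigma)$ accepts $\rho$, then cut $Z[i]$ by $\rho$ and return $\sigma$.
\item If we have not returned, there are two cases.
\begin{itemize}
\item If $v$ is a leaf, compute the type and the children of $\rho$. Call $\Ask(j,\cdot)$ on each child, and deduce the label $\sigma$ of $\rho$ by Lemma~\ref{lem:flip}(c), or directly if $j=k$. Cut $Z[i]$ by $\rho$, cut the old exit zone by the children to obtain the new links, and update the data of $v$. Return $\sigma$.
\item If $v$ has left child $\ell$ and right child $r$, let $m$ be the entry level of $r$, so that $r=\tp(m)$. Set $Z[m]$ to the exit zone of $\ell$. Call $\Test(\ell,\rho)$, recompute the data of $v$ from $\ell$ and $r$, and return the label found.
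\end{itemize}
\end{enumerate}

A call to \Test{} is \emph{cheap} if it returns in Step~1, and \emph{expensive} otherwise. So a call is expensive exactly when the summary for the true label of $\rho$ does not accept $\rho$. Calls nested in a call to $v$ go to proper descendants of $v$ or to later entry levels. Hence the recursion terminates, and two calls to the same node never overlap in time.

We call a node \emph{consistent} if the data stored in its subtree are correct for the zones derived from its entry in the array.

\begin{lemma}\label{lem:correct}
Suppose that the roots are consistent and that we call $\Ask(f,\cdot)$. Then every resulting call $\Test(v,\rho)$ returns the label of $\rho$, cuts the entry zone of $v$ by $\rho$, and leaves $v$ consistent. Moreover,
\begin{itemize}
\item[$(\ast)$] the new exit zone of $v$ is the old one cut by all probes that are asked at the exit level during the call.
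\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the order in which calls return. A called node is either a root, or a child of a node that is executing Step~2 and has refreshed $Z[m]$. In both cases it is consistent when called. The returned labels are correct by the lemmas cited in the procedure.

Every probe asked at the exit level is a descendant of $\rho$. After the cut, $\rho$ is not inside the entry zone, so by Lemma~\ref{lem:next}(a) none of these probes is inside the new exit zone. The new exit zone is contained in the old one by Lemma~\ref{lem:next}(c). Thus $(\ast)$ follows once we show that each new exit bracket is an old one or has been asked.

For a cheap call, this claim and consistency follow from Lemma~\ref{lem:accept}. (If both summaries accept $\rho$, they have the same shadows by part (a) of that lemma.) For an expensive call to a leaf, they follow from Lemma~\ref{lem:next}(c).

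Consider an expensive call to an internal node. The entry $Z[m]$ starts as the exit zone of $\ell$, and is then cut by every probe asked at level $m$. By $(\ast)$ for $\ell$, it ends as the new exit zone of $\ell$. Both children are consistent, so $v$ is consistent after its data are recomputed. The exit zone of $v$ is that of $r$, and the claim follows from $(\ast)$ for the calls to $r$.
\end{proof}

By $(\ast)$, a call $\Ask(f,\cdot)$ also preserves the property that the exit zone of each root is the entry zone of the next root.

\subsection{Running time}

We bound the number of calls over the entire execution. In Section~\ref{sec:tour} the structure is changed only by calling $\Ask(f,\cdot)$ and by advancing the front, and the latter changes no zone.

\begin{lemma}\label{lem:expensive}
There are $O(n\log^3k)$ expensive calls, and $O(n)$ of them are calls to leaves.
\end{lemma}

\begin{proof}
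We observe a node $v$ only at moments when no call to $v$ is active. Its entry zone is the array entry if $v$ is a root or its parent is executing Step~2; otherwise it is derived from the entry zone of its parent. By Lemma~\ref{lem:correct}, this zone changes only by cuts. So all zones of $v$ only shrink.

An \emph{epoch} of $v$ is a maximal period during which the types of $v$ stay the same. By Lemma~\ref{lem:types}, a bracket never returns to an earlier type, and $v$ has $O(n(v))$ epochs. Within an epoch the links keep their isometries by Lemma~\ref{lem:shadow}(b), so the sets $S(v,\sigma)$ are fixed. Each entry bracket turns inwards, by less than a half turn in total. Hence a point that loses the lead does not regain it in the same epoch.

Let $N(v)$ be the number of triples consisting of an epoch of $v$, a label $\sigma$, and a point that is the leader of $(v,\sigma)$ at some moment of that epoch. We claim that
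\begin{equation}\label{eq:leaders}
\sum_v N(v)=O(n\log^2k).
\end{equation}
For a leaf $P_i$ we have $N(v)=O(n(P_i))$. Indeed, a bracket that enters $P_i$ has $O(1)$ watch points in each epoch, and while a bracket misses $P_i$ its leader advances monotonically along the boundary.

Now let $v$ have children $\ell$ and $r$. Each epoch of $v$ lies within one epoch of each child. During this epoch, each summary of a child contributes to at most one summary of $v$, through a fixed isometry. So $v$ has at most as many leaders in this epoch as the four summaries of its children have together. Since leaders do not recur, splitting an epoch of a child in two increases the count for that child by at most two. Therefore
\[
N(v)\leq N(\ell)+N(r)+O(n(v)).
\]
This gives $N(v)=O(n(v)\log k)$, and summing over the depths of the tree proves \eqref{eq:leaders}.

Next consider an expensive call $\Test(v,\rho)$ that returns $\sigma$. We show that during the call either a type of $v$ changes, or some node in the subtree of $v$ changes a leader within one of its epochs. Suppose that no type changes. Then $\rho$ replaces a bracket that is not a wall, and all links stay the same. By Observation~\ref{obs:watch}, all of $S(v,\sigma)$ is on the inner side of $\rho$. Since $(v,\sigma)$ did not accept $\rho$, the direction of $\rho$ must have reached the deadline. Among the summaries that contribute to $(v,\sigma)$, including itself, take a lowest one whose deadline is reached. Its contenders have not changed. The deadline is not the perpendicular direction at $P_k$, since reaching that would change a type. So its best contender has changed, as claimed.

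We charge the call to this change. Calls to the same node do not overlap, so a change at a node $w$ is charged at most once by $w$ and once by each ancestor of $w$. There are $O(n)$ type changes at the leaves and $O(n\log^2k)$ leader changes by \eqref{eq:leaders}, which gives $O(n\log^3k)$ expensive calls. A call to a leaf is charged to a change at that same leaf, and there are $O(n)$ such changes.
\end{proof}

A cheap call may ask two probes, so we must also rule out an explosion of cheap calls.

\begin{lemma}\label{lem:cheap}
From any cheap call, only $O(\log k)$ calls can be reached in the recursion through cheap calls alone.
\end{lemma}

\begin{proof}
Let $F$ be the set of cheap calls reachable in this way, including the first one, which goes to a node $v_0$. Let $v_{s+1}=\tp(j)$, where $j$ is the exit level of $v_s$. All calls in $F$ go to the $O(\log k)$ nodes $v_0,v_1,\dots$. We show by induction on $s$ that the calls in $F$ ask at most one low and at most one high probe at the exit level of $v_s$.

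By Lemma~\ref{lem:accept}(a), a cheap call with label $\sigma$ asks one probe for each exit bracket that descends from the entry bracket with label $\sigma$, and this probe has the label of that exit bracket. This settles the case that $F$ contains at most one call to $v_s$.

Otherwise, by induction, $F$ contains exactly two calls to $v_s$, with different labels. Their chains of callers split at some cheap call. At each level from there to $v_s$, the two chains account for both probes asked by $F$. So between the two calls nothing else is called on $v_s$ or on its subtree, and both calls see the same links. Each of the two exit brackets descends from at most one entry bracket, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:time}
Any $Q$ calls $\Ask(f,\cdot)$ take $O(Q\log k+n\log n+n\log^4k)$ time in total.
\end{lemma}

\begin{proof}
Each call to \Test{} makes $O(1)$ calls directly. By Lemmas~\ref{lem:expensive} and~\ref{lem:cheap}, there are $O((Q+n\log^3k)\log k)$ calls altogether. Each takes $O(1)$ time of its own, except for the $O(n)$ expensive calls to leaves, which take $O(\log n)$ time each.
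\end{proof}

\section{Touring step-disjoint convex polygons}\label{sec:tour}

It remains to choose the probes. We call a zone at level $i$ a \emph{pencil} if the lines of its rays all pass through a known point or all have a known direction. In a pencil we can compute $R_i(z)$ from $z$ in $O(1)$ time, and by continuity this includes the two limit points of the zone.

\subsection{Finding one crossing}

\begin{lemma}\label{lem:crossing}
Suppose that $Z[f]$ is a pencil. Then we can shrink $Z[f]$ to the single point $z_f^*$ by a sequence of rounds. Each round calls $\Ask(f,\cdot)$ at most twice and takes $O(\log k)$ further time. Every round but the last causes an expensive call.
\end{lemma}

\begin{proof}
If the low bracket is the wall, the round asks $a_f^+$. This probe is low, and the call is expensive because the low summary is empty.

Otherwise let $Z[f]=(\lambda,\mu)$, where the cuts $\lambda$ and $\mu$ lie at the points $z_\lambda$ and $z_\mu$. Using the stored isometries, collect the $O(\log k)$ summaries of roots whose entry brackets descend from $\lambda$, and pull back their leaders and deadlines to level $f$. Let $\gamma$ be the smallest $z\in[z_\lambda,z_\mu]$ at which the line of the pencil contains one of these leaders or has one of these deadlines as its direction. If there is no such point, let $\gamma=z_\mu$. We can compute $\gamma$ in $O(\log k)$ time.

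We claim that $z_f^*\geq\gamma$. Let $z_\lambda\leq z<\gamma$. By continuity, all collected leaders are left of $z^+$ and no collected deadline has been reached. So either $z^+=\lambda$, or $z^+$ is inside the zone and each collected summary accepts the corresponding image of $z^+$. In the second case we apply Lemma~\ref{lem:accept}(a) to one root after another. The last root has no exit brackets, so $z^+$ is low. This proves the claim.

Now call $\Ask(f,\gamma^+)$. If $\gamma^+$ is high, then $z_f^*=\gamma$. We call $\Ask(f,\gamma^-)$ and stop, with $Z[f]=(\gamma^-,\gamma^+)$.

If $\gamma^+$ is low, then $\gamma<z_\mu$. Also $\gamma^+>\lambda$, because if $\lambda=z_\lambda^+$ then no leader lies on its line and so $\gamma>z_\lambda$. Hence $\gamma^+$ was inside the zone. If all resulting calls were cheap, then by Lemma~\ref{lem:accept} every collected summary would have accepted its image of $\gamma^+$. But by the choice of $\gamma$, either some deadline is reached, or some leader lies on the line and therefore counts as right of $\gamma^+$. So there was an expensive call. The zone is still a pencil, and we start the next round.
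\end{proof}

\subsection{Wrapping up the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the windows and set up the tree in $O(n)$ time, with all brackets equal to walls and $f=1$.

The ray $R_1(z)$ points away from the point of $P_1$ nearest to $z$. So the outer normals of the edges of $P_1$ at their endpoints divide $W_1$ into $O(n(P_1))$ intervals, on each of which the rays are concurrent or parallel. We ask $c^-$ and $c^+$ for every dividing point $c$ in the interior of $W_1$. Afterwards $Z[1]$ is a pencil.

For $f=1,\dots,k-1$ we now proceed as follows.
\begin{enumerate}
\item Shrink $Z[f]$ to $\{z_f^*\}$ by Lemma~\ref{lem:crossing}.
\item Compute the first point $p_{f+1}$ of $P_{f+1}$ on $R_f(z_f^*)$ in $O(n(P_{f+1}))$ time.
\item If $f<k-1$, advance the front. To do so, go through the internal nodes with entry level $f$ from the top down. For each, set the array entry of its right child to the exit zone of its left child.
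\end{enumerate}
After the third step the new roots are consistent, and the exit zone of each is the entry zone of the next. Moreover, $Z[f+1]=\nxt(Z[f])$. By Lemma~\ref{lem:next}(a), $g_{f+1}$ maps this entire zone to $z_f^*$. By Lemma~\ref{lem:tour}(a), $p_{f+1}$ is then a contact of every point of the zone. So $Z[f+1]$ is a pencil through $p_{f+1}$, and we can continue.

Finally, let $p_1$ be the point of $P_1$ nearest to $z_1^*$. By Lemma~\ref{lem:tour}(b), $p_1,\dots,p_k$ is a shortest tour.

By Lemmas~\ref{lem:expensive} and~\ref{lem:crossing} there are $O(n\log^3k)$ rounds, and hence $Q=O(n\log^3k)$ calls $\Ask(f,\cdot)$. By Lemma~\ref{lem:time}, the rounds take $O(n\log n+n\log^4k)$ time in total. Advancing the front visits each internal node once. If a probe perpendicular to an edge of $P_k$ forces the restart described in Section~\ref{sec:prelim}, then at most one call per node is unfinished at that moment. These $O(k)$ calls do not affect the bounds, so the restart costs only a constant factor. Each node stores $O(1)$ numbers and the recursion has depth $O(k)$, so the space is $O(n)$.
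\end{proof}

\end{document}
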